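# Smooth instantons on $S^5$ and the 6d (2,0) superconformal index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the superconformal index of $N$ M5-branes with the partition function of 5d maximal super-Yang-Mills theory on $S^5$. We work to first order in the mass around the chiral algebra point and around one other solvable point, for every $N$ and to all instanton orders. The standard integral of three Nekrasov functions turns out not to be smooth in the chemical potentials, so it cannot be an index. It differs from the recently proposed exact index by an explicit series, whose terms are labelled by stable toric bundles. For $U(2)$ we extend this series to general mass and show that it cancels all the wall-crossing of the integral.

## 1. Introduction

The index of the 6d (2,0) theory has long been identified with a Coulomb branch integral of three Nekrasov functions, obtained by localizing 5d Yang-Mills theory on a squashed $S^5$ [2]. This formula is at the center of the review by Kim and Lee [1]. It is a weak coupling expansion at small $\beta$, whereas an index is a series in $e^{-\beta}$. The two have been related analytically for the Abelian theory, and at the chiral algebra point, where one finds the $W_N$ vacuum character [1–3]. The formula assumes that the only instantons that contribute are point-like ones on the three closed Reeb orbits [1,4].

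Recently Bullimore and Mouland [5] and Okazaki [6] proposed a formula for the index at all $N$, as a single Nekrasov function at a special Coulomb parameter. For $N=2$, the first paper of [5] also reports numerical agreement with the $S^5$ integral at complex chemical potentials, after adding residues chosen by a rule that is deferred to a companion paper. We know of no analytic comparison for $N\geq2$ away from the chiral algebra points.

In this paper we make such a comparison, and find that the $S^5$ formula is incomplete. We use
$$
q_i=e^{-\beta\omega_i},\qquad x=e^{-\beta\mu},\qquad p_i=e^{-\frac{4\pi^2}{\beta\omega_i}},\qquad \kappa=\frac{4\pi^2}{\beta\omega_1\omega_2\omega_3},\qquad \omega=\omega_1+\omega_2+\omega_3 .
$$
The mass of [1] is $m=\frac\omega2-\mu$. We take $\beta>0$, and the $\omega_i$ positive and linearly independent over $\mathbb Q$. The indices $(i,j,k)$ denote a permutation of $(1,2,3)$. For $\xi\in\mathbb C^3$ define
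$$
d_i(\xi)=\xi_j+\xi_k-\xi_i,\qquad S(\xi)=\kappa\xi_j\xi_k-\tfrac\kappa4d_i^2=\tfrac\kappa4(d_1d_2+d_2d_3+d_3d_1). \tag{1.1}
$$
Write $v\omega=(v_1\omega_1,v_2\omega_2,v_3\omega_3)$. Let $\mathcal T$ be the set of $v\in\mathbb Z_{>0}^3$ for which all $d_i(v\omega)>0$, so that the $v_i\omega_i$ are the sides of a triangle.

Let $\mathcal I_N$ be the index of [5,6] and $\mathcal Z_N$ the $S^5$ integral, normalized as in section 2.1. They agree at $\mu=0$ and at the chiral algebra point $\mu=\omega_1$. Our main result is that, at both points and for all $N\geq2$,
$$
\boxed{\ \partial_\mu\mathcal I_N=\partial_\mu\mathcal Z_N+\frac{2\pi}{(N-2)!}\sum_{v\in\mathcal T}e^{-S(v\omega)}\Big\langle\delta(\phi_1-\phi_2)\,\mathcal P\big(\phi+\tfrac{\mathrm i}2d_1(v\omega)(e_1-e_2)\big)\Big\rangle .\ } \tag{1.2}
$$
Here $\langle\ \rangle$ is the classical Gaussian average and $\mathcal P$ is the perturbative measure at that mass. The derivative at $\mu=0$ is taken from the right. Derivatives are taken order by order in the instanton expansions, and the resulting series converge for all $\beta$.

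The last term of (1.2) is absent from the $S^5$ formula. Near the round sphere it starts at $e^{-3\pi^2/\beta}$, which is larger than the one-instanton weight $e^{-4\pi^2/\beta}$. It is also not smooth in $\omega_i$. It follows that $\mathcal Z_N$ is not an index, whether or not the proposal of [5,6] is correct.

Triangle inequalities of this kind are Klyachko's stability conditions for toric bundles [7]. They are familiar from localization on $\mathbb{CP}^2$, where they are tied to the poles of Nekrasov functions [8,9]. Section 3.4 carries that idea over to $S^5$.

In section 2 we define the two partition functions and expand the instanton sums in the mass. In section 3 we derive (1.2) and then treat $U(2)$ at general mass. Section 4 states what remains open. The appendices prove a modular identity and a residue formula.

## 2. Coulomb branch indices near special masses

### 2.1 The two partition functions

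The $U(N)$ instanton sum is
$$
Z_N(p;a;t_1,t_2;y)=\sum_{Y}p^{|Y|}\prod_{I,J=1}^N\prod_{s\in Y_I}g\Big(\frac{a_I}{a_J}t_1^{-h_I(s)}t_2^{\,l_J(s)+1}\Big),\qquad g(w)=\frac{(w-y)(w-t/y)}{(w-1)(w-t)} . \tag{2.1}
$$
Here $t=t_1t_2$, and $h_I$, $l_J$ are the arm length in $Y_I$ and the leg length in $Y_J$. We set $\hat Z=Z_N/Z_1^N$.

Each coefficient of $Z_N$ is the character of a complex of coherent sheaves on the affine Uhlenbeck space [10]. Its poles in $a_I/a_J$ therefore lie at weights of ADHM invariants, namely at $t_1^rt_2^s$ with $rs>0$. In particular it is regular at $a_I/a_J=t_1^n$.

We divide both partition functions by the $N$th power of the Abelian one, for which they are known to agree. This removes the background terms and the Cartan determinants. Let $\rho$ be the Weyl vector. Including the Casimir energy [11], the formula of [5,6] becomes
$$
\mathcal I_N=e^{\frac{\beta\rho^2\mu^2(\omega-\mu)^2}{2\omega_1\omega_2\omega_3}}\ \mathrm{PE}\Big[-\frac{(1-x)(1-q_1q_2/x)}{(1-q_1)(1-q_2)}\sum_{\alpha>0}x^{\alpha\cdot\rho}\Big]\ \hat Z(q_3;x^{-\rho};q_1,q_2;x). \tag{2.2}
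$$
The $S^5$ formula becomes
$$
\mathcal Z_N=\frac1{N!}\big\langle\mathcal P\,\hat Z_{(1)}\hat Z_{(2)}\hat Z_{(3)}\big\rangle,\qquad
\hat Z_{(i)}=\hat Z\big(p_i;e^{\frac{2\pi\phi}{\omega_i}};e^{\frac{2\pi\mathrm i\omega_j}{\omega_i}},e^{\frac{2\pi\mathrm i\omega_k}{\omega_i}};e^{\frac{2\pi\mathrm i\mu}{\omega_i}}\big). \tag{2.3}
$$
The average is over $\phi\in\mathbb R^N$, with normalized weight $e^{-\kappa\phi^2/2}$. The measure is $\mathcal P=\prod_{\alpha>0}P(\alpha\cdot\phi)$, with
$$
P(\phi)=\frac{S_3(\mathrm i\phi)S_3(-\mathrm i\phi)}{S_3(\mu+\mathrm i\phi)S_3(\mu-\mathrm i\phi)},\qquad
\partial_\mu\log P=-\,\mathrm{Pf}\!\int_{-\infty}^\infty\frac{e^{\mathrm i\tau\phi}\sinh(\frac\omega2-\mu)\tau}{4\prod_i\sinh\frac{\omega_i\tau}2}\,d\tau \tag{2.4}
$$
for $0<\mu<\omega$. Here $S_3$ is the triple sine function, and Pf is the average of the contours passing just above and just below $\tau=0$.

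Let $D(a)=\sum_w\mathrm{sgn}(w)a^{w\rho}$ be the Weyl denominator and $D_i=D(e^{2\pi\phi/\omega_i})$. Then $\mathcal P=1$ at $\mu=0$, and $\mathcal P=D_2D_3$ at $\mu=\omega_1$.

### 2.2 Instanton sums at first order in the mass

At $y=1$ and at $y=t_1$ one has $\hat Z=1$. Define $c(X)=\frac{X+1}{2(X-1)}$, and abbreviate $A=t_1^r$, $B=t_2^s$. We shall show that
$$
y\partial_y\hat Z\big|_{y=1}=\sum_{r,s\geq1}p^{rs}\sum_\alpha c\Big(\frac{a^\alpha}{AB}\Big), \tag{2.5}
$$
$$
D(a)\,y\partial_y\hat Z\big|_{y=t_1}=\sum_{r,s\geq1}p^{rs}\sum_w\mathrm{sgn}(w)a^{w\rho}\sum_\alpha A^{-\alpha\cdot w\rho}\Big[\frac{\mathrm{sgn}(\alpha\cdot w\rho)}2-c\Big(\frac{a^\alpha}{AB}\Big)\Big], \tag{2.6}
$$
where $\alpha$ runs over all roots.

**The case $y=1$.** Here $g=1$ and $y\partial_yg=c(w/t)-c(w)$. The diagrams are thus independent, each with weight $p^{|Y|}$, and the terms with $I=J$ cancel against $Z_1^N$.

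Use the symmetry $w\to t/w$ to collect the weights of a pair $\{I,J\}$ into the standard character
$$
\frac{a_I}{a_J}\,T,\qquad T=\frac{t\,(1-s_{Y_I}^*s_{Y_J})}{(1-t_1)(1-t_2)},\qquad s_Y=(1-t_2)\sum_{n\geq1}t_2^{n-1}t_1^{Y_n}.
$$
Here $Y_n$ are the row lengths, and $*$ inverts $t_1,t_2$. The differences $Y_n-Y_{n+1}$ are independent geometric variables with parameter $p^n$. Writing $(z)=\prod_{n\geq0}(1-zp^n)$, the $q$-binomial theorem gives the known average [12]
$$
\overline{s_Y}=\frac{(p)(tp)}{(t_1p)(t_2p)} .
$$
The product $\overline{s^*_Y}\,\overline{s_Y}$ is Kronecker's ratio of theta functions. Its expansion gives
$$
(t^{-1}-1)\,\overline T=\sum_{r,s\geq1}p^{rs}\big[(AB)^{-1}-AB\big].
$$
Together with $c(1/X)=-c(X)$, this is (2.5).

**The case $y=t_1$.** Each removable corner of a diagram gives a simple zero. Hence only a single $r\times s$ rectangle contributes, as in the 4d computation of [13]. For $J\neq I$ the product over the rectangle telescopes to $G(a_I/a_J)$, where
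$$
G(z)=\frac{(z-A)(z-B)}{(z-1)(z-AB)} .
$$
The factor with $J=I$ is the same product at $z=B$, with the vanishing factor $1-z/B$ replaced by $1-y/t_1$. Therefore
$$
y\partial_y\hat Z\big|_{y=t_1}=\sum_{r,s\geq1}p^{rs}\frac{A-B}{(1-A)(1-B)}\Big[\sum_I\prod_{J\neq I}G(a_I/a_J)-N\Big]. \tag{2.7}
$$
Multiply the $(r,s)$ term by $D(a)$. Its only poles are at $a^\alpha=AB$, with singular part $-c(a^\alpha/AB)\,D(aA^{-\alpha})$. The $(r,s)$ term of (2.6) has the same singular parts. The difference of the two, divided by $D$, is a symmetric Laurent polynomial of degree zero. It tends to zero for $a_1\gg\cdots\gg a_N$, so it vanishes. This proves (2.6).

## 3. The partition function on $S^5$ and the index

### 3.1 A modular transformation

At first order the index is built from a theta series for the indefinite form $Q(n)=\omega_1n_2n_3+\omega_2n_1n_3+\omega_3n_1n_2$:
$$
\Theta(\varepsilon)=-\frac12+\sum_\pm\Big(\sum_{n\in\mathbb Z_{>0}^3}+\frac12\sum_{\rm faces}\Big)e^{-\beta Q(n)\pm2\pi\mathrm i\sum_in_i\varepsilon_i/\omega_i}. \tag{3.1}
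$$
On a face, one $n_i$ vanishes and the other two are positive.

The $S^5$ integral is built from
$$
M(d)=\mathrm{sgn}(d)\int_0^\infty e^{-|d|\tau-\tau^2/\kappa}d\tau ,
$$
which is the average of $(d+\mathrm i\phi)^{-1}$ with weight $e^{-\kappa\phi^2/4}$. With $\xi=v\omega+\varepsilon$ and $v\in\mathbb Z^3$, define
$$
\mathcal B(\varepsilon)=\sum_i\sum_{v_jv_k>0}\mathrm{sgn}(v_j)\,e^{-\kappa\xi_j\xi_k}M(d_i(\xi)), \tag{3.2}
$$
$$
H_j(\varepsilon)=-\,\mathrm{Pf}\!\int_{\tau_i+\tau_k=-\kappa\varepsilon_j}\!\!e^{\tau_i\tau_k/\kappa+\varepsilon_i\tau_i+\varepsilon_k\tau_k}\,c(e^{\omega_i\tau_i})\,c(e^{\omega_k\tau_k})\,d\tau_i . \tag{3.3}
$$
In (3.2), $v_i$ is summed first and symmetrically, and $M$ is continued analytically from the half-line containing $d_i(v\omega)$. In (3.3), the two averaged contours pass above and below both of the poles $\tau_i=0$ and $\tau_k=0$.

In appendix A we prove that, for $\varepsilon$ near zero,
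$$
\beta\Theta(\varepsilon)=\mathcal B(\varepsilon)+\sum_jH_j(\varepsilon)-\frac{\sqrt{\pi\kappa}}4e^{-S(\varepsilon)}-\sqrt{\pi\kappa}\sum_{\pm v\in\mathcal T}e^{-S(v\omega+\varepsilon)} . \tag{3.4}
$$
The appearance of error functions in such transformations is well known from the theory of indefinite theta series [14]. We need a version with real incommensurate $\omega_i$ and with all boundary terms, so we derive it directly.

### 3.2 The point $\mu=0$

Write $c_i=c(e^{\omega_i\tau})$. The plethystic factor of (2.2) contains, for each positive root with $n=\alpha\cdot\rho$,
$$
\frac{1-x^n}{1-x^{n+1}}=\frac n{n+1}\Big(1+\frac{\beta\mu}2+\cdots\Big).
$$
The rest of that factor contributes $1-\beta\mu\sum_{r,s\geq1}(q_1^{rs}+q_2^{rs})$ per root. By (2.5), the instantons contribute
$$
1-\beta\mu\sum_{r,s\geq1}q_3^{rs}\Big(1+2\sum_{n\geq1}q_1^{rn}q_2^{sn}\Big)
$$
per root. Hence $\mathcal I_N=1/N!$ at $\mu=0$, and
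$$
\partial_\mu\mathcal I_N=-\frac{\beta\,\Theta(0)}{2(N-2)!}. \tag{3.5}
$$

On $S^5$ we separate the factor $\phi^2/(\phi^2+\mu^2)$ from $P$. Its average is $1-\frac12\sqrt{\pi\kappa}\,\mu+O(\mu^2)$. The logarithmic derivative of the remaining factor at $\mu=0$ is
$$
-\mathrm{Pf}\!\int e^{\mathrm i\tau\phi}\big(c_1c_2+c_2c_3+c_3c_1-\tfrac34\big)d\tau .
$$
For the instantons we use (2.5) and expand $c$ in partial fractions. This gives $-\mathcal B(0)$ per positive root. Thus $\mathcal Z_N=1/N!$ at $\mu=0$, and
$$
\partial_\mu\mathcal Z_N=-\frac1{2(N-2)!}\Big[\mathcal B(0)+\sum_jH_j(0)-\frac{\sqrt{\pi\kappa}}4\Big].
$$
Now (3.4) gives
$$
\partial_\mu\mathcal I_N-\partial_\mu\mathcal Z_N=\frac{\sqrt{\pi\kappa}}{(N-2)!}\sum_{v\in\mathcal T}e^{-S(v\omega)} . \tag{3.6}
$$
Since $2\pi\langle\delta(\phi_1-\phi_2)\rangle=\sqrt{\pi\kappa}$, this is (1.2) at $\mu=0$.

### 3.3 The chiral algebra point

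Now let $\mu=\omega_1$. Expand $D_3$ over $w\in S_N$ and $D_2$ over $w'\in S_N$. Each term shifts the Gaussian, so that $\alpha\cdot\phi$ acquires the mean
$$
\bar\phi(K,L)=\frac{2\pi}\kappa\Big(\frac K{\omega_3}+\frac L{\omega_2}\Big),\qquad K=\alpha\cdot w\rho,\quad L=\alpha\cdot w'\rho .
$$
The Gaussian integral produces the factor $\mathcal N q_1^{-w\rho\cdot w'\rho}$, with $\mathcal N=\exp\frac{\beta\rho^2\omega_1(\omega_2^2+\omega_3^2)}{2\omega_2\omega_3}$. At zeroth order this reproduces (2.2), as in [1].

By (2.4)–(2.6), every first order term involves a single root. It therefore has the form
$$
[\![X]\!]=\frac{\mathcal N}{N!}\sum_{w,w'}\mathrm{sgn}(ww')\,q_1^{-w\rho\cdot w'\rho}\sum_{\alpha>0}X(K,L),\qquad X(-K,-L)=X(K,L).
$$
Since $X$ is even, we may fix $w=1$ or $w'=1$ and drop the $1/N!$. We write $X\simeq X'$ when $[\![X]\!]=[\![X']\!]$, and use three rules.

- **(a)** $q_1^{KL}X(K,L)\simeq-X(-K,L)$. This follows from $w\to s_\alpha w$.
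- **(b)** $\sum_{0<n<|K|}f(|K|,n)\,q_1^{nL\,\mathrm{sgn}K}\simeq0$ for any $f$, and likewise with $K\leftrightarrow L$. To see this, fix $w=1$. The sum over $w'$ vanishes because $\rho-n\alpha$ has two equal entries.
- **(c)** $f(|K|)\simeq f(|L|)$. Moreover $\sum_{\alpha>0}|K|=2\rho^2$ and $\sum_{\alpha>0}1_{KL>0}(|K|+|L|)=2\rho^2+2w\rho\cdot w'\rho$.

We also set $\lambda_n=q_1^n/(1-q_1^n)$ and $U_K=\sum_{n>|K|}\lambda_n$.

**The index.** The plethystic factor in (2.2) is
$$
\prod_{\alpha>0}(1-x^{\alpha\cdot\rho})=x^{\rho^2}D(x^{-\rho})
$$
times a factor which equals 1 at $x=q_1$. The $\mu$ derivative of that factor is $\beta\big(\sum_{r,s}q_2^{rs}q_1^{r|L|}-U_L\big)$ per root. The derivatives of the product and of the Casimir factor insert
$$
\beta(\rho\cdot w\rho-\rho^2)+\beta\rho^2\frac{(\omega_2+\omega_3)(\omega_2+\omega_3-\omega_1)}{\omega_2\omega_3}.
$$
For the instantons we use (2.6), with $c(1/X)=\frac12+\sum_{n\geq1}X^n$. With rule (c), the result is $\partial_\mu\mathcal I_N=\beta[\![X_I]\!]$, where
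$$
\begin{aligned}
X_I={}&\sum_\pm\sum_{n\in\mathbb Z_{>0}^3}e^{-\beta Q(n)}q_1^{\pm(Ln_3-Kn_2)}+\sum_{r,s\geq1}\big(q_3^{rs}q_1^{r|K|}+q_2^{rs}q_1^{r|L|}\big)-\frac{U_K+U_L}2\\
&+\frac{\omega_2-\omega_1}{2\omega_3}|K|+\frac{\omega_3-\omega_1}{2\omega_2}|L|+\frac{|K|+|L|}2\,1_{KL>0}.
\end{aligned}\tag{3.7}
$$
The triple sum converges for $\omega_2,\omega_3>N\omega_1$. Elsewhere it is continued meromorphically, by summing the finitely many layers with $n_2\leq N$ or $n_3\leq N$ as geometric series. The identity persists, since (2.7) converges for all $|q_3|<1$.

The triple sum is the interior part of $\Theta(\varepsilon)$ at
$$
\varepsilon=\frac{2\pi\mathrm i}\kappa\Big(0,\,-\frac K{\omega_3},\,\frac L{\omega_2}\Big). \tag{3.8}
$$
We therefore continue (3.4) along real $K,L$, from zero to the integers.

**Instantons on $S^5$.** Insert (2.6) for $\hat Z_{(2)}$ and $\hat Z_{(3)}$, and expand $c$ in partial fractions. This gives the terms $i=2,3$ of $\mathcal B$ at (3.8). The term $i=1$ of $\mathcal B$ is
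$$
q_1^{KL}\sum_{v_2v_3>0}\mathrm{sgn}(v_2)\,p_1^{v_2v_3}\,M\big(d_1(v\omega)+\mathrm i\bar\phi(-K,L)\big).
$$
By (a), it is equivalent to the contribution (2.5) of $\hat Z_{(1)}$.

The sign functions in (2.6) leave two further terms. The first is
$$
C_3=\frac{2\pi}{\omega_3}\sum_{r,s\geq1}p_3^{rs}\sin\frac{2\pi r|K|\omega_1}{\omega_3},
$$
and the second, $C_2$, follows by the exchange $(K,\omega_3)\leftrightarrow(L,\omega_2)$.

The same use of (a) turns the last sum in (3.4) into
$$
\sqrt{\pi\kappa}\,e^{-\kappa\bar\phi^2/4}\sum_{v\in\mathcal T}\sum_\pm e^{-S(v\omega)\pm\mathrm i\pi d_1(v\omega)(K/\omega_3+L/\omega_2)} .
$$
Its bracket is exactly the last term of (1.2), which we call $W$.

**The perturbative part.** By (2.4) this is
$$
\mathrm{Pf}\!\int e^{-\tau^2/\kappa+\mathrm i\tau\bar\phi}\big(c_2c_3-c_1c_2-c_1c_3+\tfrac14\big)d\tau .
$$
The first term is $H_1$. The last is $\frac14\sqrt{\pi\kappa}\,e^{-S(\varepsilon)}$, which is $\simeq0$ by (a). Next,
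$$
H_2=q_1^{KL}\,\mathrm{Pf}\!\int e^{-\tau^2/\kappa+\mathrm i\tau\bar\phi(K,-L)}\,c_1\,c(e^{\omega_3\tau-2\pi\mathrm iK})\,d\tau ,
$$
and $H_3$ follows by the same exchange as above. On straight contours and at integer $K,L$, rule (a) identifies $H_2+H_3$ with the two middle terms.

During the continuation, however, poles cross the straight contours. For $K$ near an integer $K_0>0$, they add to $H_2$ the residues
$$
r_2=-\frac{2\pi\mathrm i}{\omega_3}{\sum_{n=0}^{K_0}}{}''\ c\big(e^{2\pi\mathrm i(K-n)\omega_1/\omega_3}\big)\,e^{-\beta\omega_1\omega_2n(K-n)/\omega_3}\,q_1^{Ln}. \tag{3.9}
$$
The double prime halves the two end terms. Negative $K$ follows from evenness, and $r_3$ from the exchange. So (3.4) gives
$$
\partial_\mu\mathcal Z_N+W=[\![\beta\Theta-r_2-r_3+C_2+C_3]\!]. \tag{3.10}
$$
It remains to show that the right side is $\beta[\![X_I]\!]$.

**Boundary terms.** The terms of (3.9) with $0<n<K_0$ drop out by (b). The term $n=0$ combines with $C_3$ into $\frac1{2\omega_3}\theta_1'/\theta_1$, with argument $|K|\omega_1/\omega_3$ and nome $p_3$. Jacobi's transformation turns this into
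$$
\frac\beta2\Big[\frac12+\lambda_{|K|}-\frac{\omega_1}{\omega_3}|K|+\sum_{r,s\geq1}q_3^{rs}\big(q_1^{r|K|}-q_1^{-r|K|}\big)\Big]. \tag{3.11}
$$
Adding the face $n_3=0$ of $\beta\Theta$ produces the double sum in $q_3$ in (3.7). The face $n_2=0$ works in the same way, using $r_3$ and $C_2$.

What is left is the face $n_1=0$,
$$
\frac\beta2\,q_1^{KL}\sum_\pm\sum_{r,n\geq1}q_1^{(r\pm L)(n\mp K)},
$$
minus the last terms of $r_2$ and $r_3$. We call this combination $\frac\beta2E$, and take $K>0$.

In the sum with the upper sign, the rows $n\leq K_0$ equal $q_1^{Ln}\lambda_{n-K}$. Those with $n<K_0$ drop out by (b). The row $n=K_0$ has a pole at $K=K_0$, which cancels against the last term of (3.9). This leaves $-q_1^{KL}(\frac12+\omega_2K/\omega_3)$ in $E$. The columns $r\leq|L|$, in the sum with sign $-\mathrm{sgn}L$, are treated likewise.

For $L>0$, the rest of the two sums is $q_1^{KL}(U_K+U_L)$. For $L<0$, the rows and columns overlap, and the rest is
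$$
q_1^{KL}\Big(U_K+U_L+\sum_{a=1}^{|L|}\sum_{b=1}^{K}q_1^{ab}-\sum_{a=0}^{|L|-1}\sum_{b=0}^{K-1}q_1^{ab}\Big).
$$
Summing the finite geometric series, we find
$$
\begin{aligned}
E\simeq{}&q_1^{KL}\Big(U_K+U_L-1-\frac{\omega_2}{\omega_3}|K|-\frac{\omega_3}{\omega_2}|L|\Big)\\
&-1_{KL<0}\Big[(1+\lambda_{|K|}+\lambda_{|L|})(1-q_1^{KL})+q_1^{KL}(|K|+|L|)\Big]\\
\simeq{}&-U_K-U_L-\lambda_{|K|}-\lambda_{|L|}+\frac{\omega_2}{\omega_3}|K|+\frac{\omega_3}{\omega_2}|L|+1_{KL>0}(|K|+|L|),
\end{aligned}
$$
where the last step uses (a).

Now add $\frac\beta2E$, the expression (3.11) and its partner, and the remaining parts of $\beta\Theta$. The $\lambda$'s cancel, and so do the constants. The total is $\beta X_I$, term by term. This proves (1.2) at $\mu=\omega_1$.

**Failure of the $S^5$ formula.** The summand of $W$ is
$$
-e^{-S(v\omega)}\sin\frac{\pi d_1}{\omega_2}\,\sin\frac{\pi d_1}{\omega_3}
$$
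times a positive integral. Consider a generic point of the plane $\omega_2=\omega_1+\omega_3$, where $v=(1,1,1)$ and its multiples leave $\mathcal T$.

The summand for $v=(1,1,1)$ has a simple zero on this plane, and it dominates its multiples at small $\beta$. All other terms are differentiable at this point. Hence the normal derivative of $W$ jumps. The function (3.7) is analytic there, so $\partial_\mu\mathcal Z_N$ has a kink. A convergent series in the fugacities cannot have one. This argument uses (2.2) only as an explicit function, and does not assume that it is the physical index.

At $\mu=0$ the failure is stronger. By (3.6), $\partial_\mu\mathcal Z_N$ is discontinuous across a dense set of planes, for every $\beta$.

### 3.4 The $U(2)$ partition function at general mass

For $N=2$ put $u=-\mathrm i(\phi_1-\phi_2)$. The integrand of (2.3) is the even function
$$
\mathcal F(u)=e^{\kappa u^2/4}\,P\prod_i\hat Z_{(i)}(u).
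$$
For each $v\in\mathbb Z_{>0}^3$, the factor $\hat Z_{(i)}$ has poles at $u=\pm d_i(v\omega)$. These pinch the contour when a triangle inequality is saturated.

In appendix B we show that the residue of $\mathcal F$ at $u=d_i(v\omega)$ does not depend on $i$. With $\xi=v\omega$, it is
$$
R_v=e^{-S(\xi)}\,\frac{h_v(\mu)}{h_v'(0)}\prod_i\hat Z_{(i)}(\xi_j-\xi_k),\qquad
h_v(\mu)=\frac{\prod_iS_3(\mu+\xi_i)S_3(\mu-\xi_i)}{S_3(\mu)^2\prod_{i\neq j}S_3(\mu+\xi_i-\xi_j)} . \tag{3.12}
$$
We are led to the corrected partition function
$$
\mathcal Z_2^{\rm corr}=\mathcal Z_2+\sqrt{\pi\kappa}\sum_{v\in\mathcal T}R_v . \tag{3.13}
$$
For every $0<\mu<\omega$, and order by order in instantons, (3.13) has no wall-crossing. That is, it is given by the same meromorphic function of $\omega_i$ on the two sides of each wall.

To see this, take a generic point of a wall $d\equiv d_1(v\omega)=0$, with $v$ primitive. At a fixed instanton order, the only poles that approach the contour are finitely many of the points $u=\pm nd$. Their residues are $\pm R_{nv}$. Move the contour to the right of all of them. The new integral $\mathcal A$ is meromorphic across the wall, and
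$$
\mathcal Z_2=\mathcal A-\tfrac12\sqrt{\pi\kappa}\ \mathrm{sgn}(d)\sum_nR_{nv}.
$$
Near the wall, $nv\in\mathcal T$ exactly when $d>0$. Adding these terms gives $\mathcal A+\frac12\sqrt{\pi\kappa}\sum_nR_{nv}$ on both sides. The same argument applies to $d_2$ and $d_3$, because the three residues coincide.

At first order around $\mu=0$ and $\mu=\omega_1$, (2.5) gives $R_v\approx(\mu-\mu_0)\,e^{-S}P|_{u=d_1}$, where $\mu_0$ is the expansion point. So (3.13) reduces to the right side of (1.2), and it equals the index to this order.

The new terms have a natural interpretation, which the derivations above do not use. Let $E_v$ be the rank two bundle on $\mathbb C^3\setminus\{0\}$ obtained by dividing the trivial rank three bundle by the section $(z_1^{v_1},z_2^{v_2},z_3^{v_3})$. The three coordinate divisors have degrees proportional to $\omega_i$, so Klyachko's stability condition for $E_v$ is $v\in\mathcal T$. Stable bundles give smooth contact instantons [15].

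The three factors of (3.12) then have the form expected of such a saddle point:

- $S(v\omega)$ is proportional to the discriminant of $E_v$.
- The shifts of $\mu$ in $h_v$ are the weights of the traceless part of $\mathrm{End}\,E_v$, apart from a Cartan factor.
- The $\hat Z_{(i)}$ count point-like instantons in this background.

The lowest case, $v=(1,1,1)$, is the pull-back of the tangent bundle of $\mathbb{CP}^2$. On the round sphere $\omega_i=1$, its leading contribution to (3.13) is
$$
\sqrt{\frac{4\pi^3}\beta}\ \Big(\frac{\sin\pi\mu}\pi\Big)^3\Big(\frac{S_3'(0)}{S_3(\mu)}\Big)^2e^{-3\pi^2/\beta}.
$$
This has $3/4$ of the action of a point-like instanton. In general the new terms vanish at the chiral algebra point, which explains why the earlier tests could not detect them.

## 4. Discussions

We carried out the strong coupling re-expansion of the $S^5$ partition function at first order around two solvable masses, for all $N$. The factorized integral is not an index. Once the series in (1.2) is added, it agrees exactly with the formula of [5,6] to this order. This is also an independent test of that formula, to all orders in $q_1,q_2,q_3$.

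Several things are not proved here.

- We expect that $\mathcal Z_2^{\rm corr}=\mathcal I_2$ for all $\mu$. We have shown this only at first order around $\mu=0$ and $\mu=\omega_1$.
- At general mass we have shown that the wall-crossing cancels. We have not shown that the series converges, or that the poles of its individual terms at resonant $\omega_i$ cancel.
- For $N\geq3$, stable bundles of higher rank should enter at higher orders in the mass.
- We did not compute the one-loop determinant around $E_v$ from the 5d action. It would also be useful to compare (3.13) with the residue rule mentioned in [5].

The pinching comes from poles of the vector multiplet. We therefore expect similar corrections for other 5d gauge theories on $S^5$, including those describing 6d (1,0) theories.

## Appendix A. Proof of the modular transformation

**Fourier transform.** Let $\Phi(n)$ be 1 if the three components of $n\in\mathbb R^3$ have the same sign, and 0 otherwise. Let $\sigma_i(n)=\frac12(\mathrm{sgn}\,n_j+\mathrm{sgn}\,n_k)$. The function $f=\Phi e^{-\beta Q}$ is integrable. We claim that
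$$
F(\xi)\equiv\beta\int f(n)\,e^{2\pi\mathrm i\sum n_i\xi_i/\omega_i}d^3n=\sum_i\sigma_i(\xi)e^{-\kappa\xi_j\xi_k}M(d_i)-\sqrt{\pi\kappa}\,\Phi(d)\,e^{-S(\xi)} . \tag{A.1}
$$
As a distribution, $f$ obeys
$$
(\partial_i+\beta\,\partial_iQ)f=\delta(n_i)\,\sigma_i(n)\,e^{-\beta\omega_in_jn_k}.
$$
Taking the Fourier transform gives
$$
(\partial_j+\partial_k+\kappa\xi_i)F=-\kappa\,\sigma_i(\xi)\,e^{-\kappa\xi_j\xi_k}. \tag{A.2}
$$
The right side of (A.1) solves these three equations too. Indeed $M'=\frac\kappa2(dM-1)+\sqrt{\pi\kappa}\,\delta(d)$. The terms with $\delta(d_i)$ cancel against the derivative of $\Phi(d)$. Those with $\delta(\xi_j)$ cancel in pairs because $M$ is odd.

Two solutions of (A.2) differ by a multiple of $e^{-S}$, which is unbounded. Both sides of (A.1) are bounded, so they agree. Note that $F$ is analytic in each open octant, because the jumps at $d_i=0$ cancel.

**Poisson summation.** Take $\varepsilon_i>0$ small, with all $d_i(\varepsilon)>0$. Convolve $f\,e^{2\pi\mathrm i\sum n_i\varepsilon_i/\omega_i}$ with a product of even bump functions, apply Poisson summation, and shrink the bumps.

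On the side of $n$, the interior points and faces converge by domination. Each half-axis is a geometric series of weight $\frac14$, which converges to its Abel sum. Two opposite half-axes together give $-\frac14$, and the origin gives $\frac14$. The limit is thus $\Theta(\varepsilon)$.

On the dual side, $M(d)=1/d+O(d^{-2})$. In the $i$th term of (A.1), the symmetric sum over $v_i$ therefore converges and grows at most polynomially in $v_j,v_k$, while its coefficient decays exponentially. On the support of $\Phi(d)$ one has $S\geq\frac{3\kappa}8\min|\xi_i|\max|\xi_i|$. Dominated convergence then gives
$$
\beta\Theta(\varepsilon)=\sum_{v\in\mathbb Z^3}F(v\omega+\varepsilon).
$$
The $i$th terms with $v_jv_k>0$, together with the last terms with all $v_i\neq0$, give $\mathcal B$ and the sum over $\pm\mathcal T$ in (3.4). The signs of the $d_i$ may be evaluated at $\varepsilon=0$, by the analyticity noted above.

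**Coordinate planes.** On the plane $v_j=0$, add the $i$th, $k$th and last terms of (A.1). From the integral for $M$, their sum is
$$
-\mathrm{sgn}(\xi_i\xi_k)\int e^{\tau_i\tau_k/\kappa+\xi_i\tau_i+\xi_k\tau_k}d\tau_i ,
$$
taken over the part of the real line $\tau_i+\tau_k=-\kappa\varepsilon_j$ on which $\xi_i\tau_i<0$ and $\xi_k\tau_k<0$. If $\xi_i$ and $\xi_k$ have opposite signs, only one term is present and this is immediate. If both are positive, one uses that the integral over the whole line is $\sqrt{\pi\kappa}\,e^{-S(\xi)}$.

The sums over $v_i$ and $v_k$ are now geometric. They give (3.3), with each $c$ replaced by $c-\frac12$ and with a principal value at each pole. Let $A_i$ be the principal value of
$$
\int e^{\tau_i\tau_k/\kappa+\varepsilon_i\tau_i+\varepsilon_k\tau_k}\,c(e^{\omega_i\tau_i})\,d\tau_i ,
$$
which is the same for both planes containing the $i$th axis. Let $\gamma=\sqrt{\pi\kappa}\,e^{-S(\varepsilon)}$. The plane then contributes $H_j+\frac12(A_i+A_k)-\frac\gamma4$.

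In adding the three planes, we have counted twice the $i$th term on the $i$th axis, whose sum is $A_i+\frac\gamma2$. We have counted three times the last term at the origin, which is $-\gamma$. Correcting for this leaves $\sum_jH_j-\frac\gamma4$.

This proves (3.4) on an open set of real $\varepsilon$, and hence near $\varepsilon=0$ by analyticity. The series $\mathcal B$ and the sum over $\mathcal T$ converge locally uniformly for small $\mathrm{Re}\,\varepsilon$ and any $\mathrm{Im}\,\varepsilon$. This justifies the continuation in section 3.3.

## Appendix B. Residues of the $U(2)$ integrand

Let $z=a_1/a_2$, and let $Z_{r\times s}$ be the summand of (2.1) in which $Y_1$ is the $r\times s$ rectangle and $Y_2$ is empty. Near $z=AB$,
$$
\hat Z(z)=p^{rs}Z_{r\times s}(z)\,\hat Z(A/B)+\text{regular}. \tag{B.1}
$$
This is the residue form of a Zamolodchikov-type recursion [9,16]. We recall the argument, to fix the normalization.

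Each coefficient is a rational function, so we may take $|t_1|,|t_2|>1$. Give the box $(b,b')$ of $Y_I$ the weight $a_It_1^{1-b}t_2^{1-b'}$. At each order in $1/y$, the numerator of the summand is a symmetric Laurent polynomial in these weights. On the finitely many weights that occur, it can be replaced by a polynomial. It can then be inserted into the ADHM integral of the vector multiplet [16] without creating poles at the origin.

Choose a circle of radius slightly larger than $|a_2|$. Group the terms according to the subdiagram $\nu\subset Y_1$ of boxes whose weights lie outside it. The sum over the remaining boxes is the ADHM integral on this circle in the background $\nu$, and it is regular at $z=AB$.

The factor due to $\nu$ itself has a pole, which is simple, exactly when $\nu$ contains the box $(r,s)$. Such a $\nu$ is the rectangle with two diagrams attached at the weights $a_1/A$ and $a_1/B$. At $z=AB$, its tangent character is that of the rectangle plus that of these two diagrams. The sum over $\nu$ is therefore the same decomposition applied to $Z_2(A/B)$. This proves (B.1).

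Now apply (B.1) to $\hat Z_{(1)}$ at $u=d_1(\xi)$, with $\xi=v\omega$ and $(r,s)=(v_2,v_3)$. The Gaussian and $p_1^{rs}$ combine into $e^{-S(\xi)}$. By periodicity, the three instanton sums become those in (3.12).

The tangent weights of the rectangle are $\zeta=b\omega_2+b'\omega_3$, with $-r<b\leq r$ and $-s<b'\leq s$. The weight $\zeta=0$ gives the pole. The residue of $P\,Z_{r\times s}$ is thus $h(\mu)/h'(0)$, where
$$
h(\mu)=\frac{\prod_\zeta2\sin\frac{\pi(\mu-\zeta)}{\omega_1}}{S_3(\mu+d_1)S_3(\mu-d_1)}=\prod_\pm\frac{S_3(\mu\pm(\xi_2+\xi_3))}{S_3(\mu\pm(\xi_2-\xi_3))\,S_3(\mu\pm d_1)} .
$$
The second form follows from
$$
2\sin\frac{\pi z}{\omega_1}=\frac{S_3(z)\,S_3(z+\omega_2+\omega_3)}{S_3(z+\omega_2)\,S_3(z+\omega_3)} .
$$
The sine changes sign under $z\to z+\omega_1$. Hence the triple multiplicative difference of $S_3$, with steps that are multiples of $\omega_1,\omega_2,\omega_3$, equals $\pm1$. Using this with the steps $\pm(-\xi_1,\xi_2,\xi_3)$ gives $h=\pm h_v$. The sign cancels in $h(\mu)/h'(0)$, and $h_v$ is symmetric in the three directions. This proves (3.12).
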